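\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\dg}{d}
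\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Rigidity for algebraic isomorphisms]{Rigidity for Algebraic Isomorphisms of Semicrossed Products with Coefficients, and Its Failure in Four Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the semicrossed product of a commutative C$^*$-algebra by an arbitrary, possibly degenerate, endomorphism still determines the dynamics after it is tensored with a coefficient algebra and all norms are forgotten. The coefficient algebra may be any C$^*$-algebra whose multiplier algebra has trivial centre, or any approximately unital operator algebra containing the compact operators. For isometric isomorphisms, the condition on the centre need only be imposed on the diagonal. For tensor algebras of $n$-variable systems on paracompact spaces of dimension at most $d$, stable isomorphism implies isomorphism exactly when $n\le 3$ or $d\le 1$. Outside this range, rigidity already fails for $2\times2$ matrices. These results strengthen a theorem of Katsoulis, Miao, Wu and Yuan and answer the two questions they raise about it.
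\end{abstract}

\subjclass[2020]{47L40, 47L55, 47L65, 46H40}
\keywords{semicrossed product, algebraic isomorphism, stable isomorphism, tensor algebra}

\maketitle

\section{Introduction}

Davidson and Katsoulis \cite{DK08} proved that the semicrossed product $C_0(X)\rtimes_\alpha\Zb^+$ of Peters \cite{Pet}, regarded only as an algebra, determines a non-degenerate endomorphism $\alpha$ up to conjugacy. Kakariadis, Katsoulis and Li \cite{KKL} studied how much of this survives tensoring with the compact operators $\CK$, and settled the isometric case for homeomorphisms of contractible compact spaces. Katsoulis, Miao, Wu and Yuan \cite[Theorem 3.12]{KMWY} then showed that an isomorphism
\begin{equation}\label{eq:iso}
 (C_0(X)\rtimes_\alpha\Zb^+)\otimes\CB_X\longrightarrow (C_0(Y)\rtimes_\beta\Zb^+)\otimes\CB_Y
\end{equation}
forces $\alpha$ and $\beta$ to be conjugate under three hypotheses: the isomorphism is isometric, the endomorphisms are non-degenerate, and $\CB_X$ and $\CB_Y$ have irreducibly acting, hence primitive, diagonals. They asked whether non-degeneracy is needed, and whether stably isomorphic tensor algebras of multivariable systems must be isomorphic. In this paper we weaken all three hypotheses and answer both questions.

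We first fix some terminology. Tensor products are minimal, $\dg(\CB)=\CB\cap\CB^*$ is the diagonal of an operator algebra $\CB$, and $\CM(\CB)$ is its multiplier algebra. Two operator algebras are \emph{stably isomorphic} if their tensor products with $\CK$ are isometrically isomorphic. A \emph{coefficient algebra} is a non-zero operator algebra $\CB$ with a contractive approximate identity. We call it \emph{centrally trivial} if the centre of $\CM(\CB)$ is $\Cb1$. We use two conditions on $\CB$.
\begin{itemize}
\item[(D)] The diagonal $\dg(\CB)$ is centrally trivial and contains a contractive approximate identity for $\CB$.
\item[(E)] The algebra $\CB$ is centrally trivial and has a closed ideal $\CI$ which is isomorphic, as a Banach algebra, to a C$^*$-algebra and is essential: $b\CI=0$ implies $b=0$.
\end{itemize}
Condition (D) holds for all coefficient algebras of \cite{KMWY}. Condition (E) holds for every coefficient algebra on a Hilbert space that contains the compact operators. Both hold for every centrally trivial C$^*$-algebra. Such a C$^*$-algebra need not be primitive, as the unitization of $\CK\oplus\CK$ shows.

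Section 2 treats one variable. Theorem~\ref{thm:main} states that, for \emph{arbitrary} endomorphisms $\alpha$ and $\beta$, an algebra isomorphism \eqref{eq:iso} induces a conjugacy in each of the following cases:
\begin{itemize}
\item[(a)] it is isometric, and $\CB_X$, $\CB_Y$ satisfy (D);
\item[(b)] $\CB_X$, $\CB_Y$ satisfy (E). No continuity is assumed.
\end{itemize}
For centrally trivial C$^*$-coefficients this classifies the tensor products up to algebraic isomorphism (Corollary~\ref{cor:class}). Remark~\ref{rem:sharp} shows that the theorem holds for no larger class of C$^*$-coefficients, and that (E) cannot be replaced in (b) by the hypothesis of \cite{KMWY}.

For unital systems and unital C$^*$-coefficients, the conjugacy in (a) also follows from the isometric classification of Katsoulis and Ramsey \cite{KR22}, which completed work of Davidson and Kakariadis \cite{DKak}. The main point is (b). As stressed in \cite{KR22}, algebraic isomorphisms do not preserve diagonals, and the diagonal is where these arguments and that of \cite{KMWY} begin. We recover $X$ instead from the quotients of the tensor product that contain an irreducible C$^*$-algebra as an ideal. The dynamics is then read off from first Fourier coefficients, which is the method of triangular representations from \cite{DK08}.

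Section 3 treats the tensor algebras of $n$-variable systems introduced in \cite{DK11}. We show that an isometric isomorphism with centrally trivial C$^*$-coefficients implies piecewise conjugacy. By a theorem of Davidson and Katsoulis, rigidity follows when $n\le3$ or the dimension is at most one. In the other direction, for every $n\ge4$ we construct two systems on a two-dimensional compact space whose tensor algebras are not isomorphic, although the algebras of $2\times2$ matrices over them are completely isometrically isomorphic (Theorem~\ref{thm:counter}).

The closest earlier result is Bilich's example \cite{Bil} of piecewise conjugate systems with non-isomorphic tensor algebras. We borrow his general scheme: a complex with vertex set $S_4$, an obstruction given by winding numbers of minors, and extra points that rule out unwanted conjugations. The new ingredient is the use of M\"obius bands as faces. They make the $2\times2$ matrix algebras isomorphic, but they retain winding numbers only modulo two. We therefore need a sharper obstruction than the computer-verified one in \cite{Bil}, and we prove it directly.

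We use \cite{BlMe} for operator algebras and \cite{Dales} for Banach algebras.

\section{Isomorphisms of semicrossed products with coefficients}

Let $X$ be a non-empty locally compact Hausdorff space and let $\alpha$ be any $*$-endomorphism of $C_0(X)$. Write $X^+=X\cup\{\infty\}$ for the spectrum of the unitization of $C_0(X)$. Then $\alpha(f)=f\circ\sigma$ for a continuous map $\sigma:X^+\to X^+$ fixing $\infty$, and $\alpha$ is non-degenerate exactly when $\sigma(X)\subseteq X$. The semicrossed product $C_0(X)\rtimes_\alpha\Zb^+$ is the closed span of the elements $\bv^kf$, $k\ge0$, $f\in C_0(X)$, where $\bv$ is the universal isometry satisfying $f\bv=\bv(f\circ\sigma)$. This relation persists for $f\in C(X^+)$.

Given a coefficient algebra $\CB_X$, put
\[
 \CR_X=(C_0(X)\rtimes_\alpha\Zb^+)\otimes\CB_X,\qquad \CD_X=C_0(X,\CB_X)\subseteq\CR_X .
\]
We write $\bv$, $f$, $b$ for $\bv\otimes1$, $f\otimes1$, $1\otimes b$. These elements, for $f\in C(X^+)$ and $b\in\CB_X$, generate a unital operator algebra $\widetilde\CR_X$ in which $\CR_X$ is an ideal. The algebra $\CR_X$ has a contractive right approximate identity in $\CD_X$, but it may have no left one.

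The gauge action and its Poisson integral give contractive endomorphisms $\rho_z$, $|z|\le1$, of $\CR_X$ with $\rho_z(\bv^kd)=z^k\bv^kd$ for $d\in\CD_X$. Every $a\in\CR_X$ is the Ces\`aro sum of its Fourier series $\sum_k\bv^ka_k$, where $a_k\in\CD_X$ and $\|a_k\|\le\|a\|$. With the convention $a_k(\infty)=0$, we have
\begin{equation}\label{eq:prod}
 (aa')_k(x)=\sum_{j=0}^k a_{k-j}(\sigma^jx)\,a'_j(x).
\end{equation}
Since $\bv$ is an isometry, $\bv^k\CR_X$ is closed. It is the ideal of elements whose first $k$ coefficients vanish.

We use three classical theorems; see \cite{Dales}. By Cohen's theorem, if a bounded right approximate identity of a Banach algebra $L$ is also one for a Banach right $L$-module $K$, then every element of $K$ is a product $kl$ with $k\in K$, $l\in L$. The same holds on the left. By Johnson's theorem, a homomorphism of a Banach algebra onto a semisimple Banach algebra is bounded. By Kaplansky's theorem, every algebra norm on a commutative C$^*$-algebra dominates the C$^*$-norm.

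\begin{lem}\label{lem:family}
Let $C$ and $Q$ be Banach algebras, with $C$ isomorphic to a C$^*$-algebra. Let $\psi_z:C\to Q$, $z\in\Db$, be uniformly bounded homomorphisms such that $z\mapsto\psi_z(c)$ is analytic for each $c\in C$. Then the $\psi_z$ all have the same kernel. If one of them is surjective, then all of them are.
\end{lem}

\begin{proof}
We may assume that $C$ is a C$^*$-algebra and $\|\psi_z\|\le M$. By the Cauchy estimates, $z\mapsto\psi_z$ is norm continuous. Put $K_z=\ker\psi_z$. Kaplansky's theorem gives
\[
 \|c+K_z\|^2=\|c^*c+K_z\|\le\|\psi_z(c^*c)\|\le M\|c+K_z\|\,\|\psi_z(c)\|,
\]
so $\|c+K_z\|\le M\|\psi_z(c)\|$. If $K_{z'}\not\subseteq K_z$, there is $c\in K_{z'}$ with $\|c\|=\|c+K_z\|=1$, and then $\|\psi_z-\psi_{z'}\|\ge1/M$. Hence $K_z$ is locally constant, and so constant. On the common quotient, the $\psi_z$ are bounded below by $1/M$. The set of $z$ for which they are invertible is therefore open and closed.
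\end{proof}

Let $O=\{x_i: i\in\Zb/n\}\subseteq X$ be a periodic orbit of size $n\ge1$, with $x_{i+1}=\sigma x_i$, and let $W\in M_n$ be the cyclic shift $We_i=e_{i+1}$. For $|z|\le1$ there is a contractive homomorphism
\[
 q_z:\CR_X\to M_n(\CB_X),\qquad q_z(\bv^kd)=z^kW^k\diag(d(x_0),\dots,d(x_{n-1})).
\]
It is surjective if $z\ne0$ or $n=1$. By \eqref{eq:prod}, the set $N_O=\{a: a_k|_O=0\text{ for all }k\}$ is a closed ideal.

\begin{lem}\label{lem:rai}
The ideal $N_O$ has a bounded right approximate identity. So does $\ker q_z$ when $|z|=1$.
\end{lem}

\begin{proof}
Let $(g_\iota)$ be a positive contractive approximate identity of $\{f\in C_0(X):f|_O=0\}$. Its products with an approximate identity of $\CB_X$ prove the first claim.

Let $|z|=1$ and put $u=(1+\bar z^n\bv^n)/2$. Choose $f_j\in C_0(X)$ with $f_j(x_i)=\delta_{ij}$. Define a bounded linear right inverse $s$ of $q_z$ by $s(e_{j+l,j}\otimes b)=(\bar z\bv)^lf_jb$ for $0\le l<n$. Modulo $N_O$, the element $\bv^n$ is central and each $d\in\CD_X$ equals $\sum_jf_jd(x_j)$. It follows that
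\[
 a-sq_z(a)\in N_O+\CR_X(1-u)
\]
for every monomial $a=\bv^kd$. Hence $N_O+\CR_X(1-u)$ is a dense subspace of $\ker q_z$.

Consider the elements $e=(1-u^m(1-g_\iota))e'$, where $e'$ belongs to the right approximate identity of $\CR_X$. They lie in $\ker q_z$ and have norm at most $2$. For $a=a'+a''(1-u)$ with $a'\in N_O$, we have
\[
 \|a-ae\|\le\|a-ae'\|+\|a'u^m(1-g_\iota)\|+\|a''\|\,\|(1-u)u^m\| .
\]
By von Neumann's inequality, $\|(1-u)u^m\|\to0$. For finitely many such $a$, we make the right-hand side small by choosing $m$, then $\iota$, then $e'$.
\end{proof}

The next lemma describes the irreducible quotients that we will meet.

\begin{lem}\label{lem:irr}
Let $\Theta$ be a bounded unital representation of $\widetilde\CR_X$ on a Hilbert space $\CH$. Suppose that $\Theta(\CR_X)$ contains an irreducible C$^*$-algebra $C$ as an ideal. Then one of the following holds.
\begin{itemize}
\item[(i)] $\Theta(C(X^+))=\Cb1$.
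\item[(ii)] $\Theta|_{\CR_X}=\Theta^\flat\circ q_\mu$ for a periodic orbit of size $n\ge2$, a number $0<|\mu|\le1$, and a bounded representation $\Theta^\flat$ of $M_n(\CB_X)$. Moreover, the image of the diagonal matrices under $\Theta^\flat$ commutes with an idempotent other than $0$ and $1$.
\end{itemize}
\end{lem}

\begin{proof}
We use only that $C$ is closed, has no non-trivial closed invariant subspaces, has scalar commutant, and satisfies $J=\overline{J^2}$ for its closed ideals $J$. These properties are preserved by similarity. By \cite[Chapter 9]{Pau}, we may therefore assume that $\Theta|_{C(X^+)}$ is a $*$-representation. Let $E$ be its regular spectral measure, which commutes with $\Theta(\CD_X)$, and put $t=\Theta(\bv)$. The covariance relation gives
\[
 E(S)t=tE(\sigma^{-1}S)\quad\text{for all Borel sets }S\subseteq X^+.
\]

If $t=0$, then $\Theta(C(X^+))$ commutes with $\Theta(\CR_X)$, and (i) holds. Assume $t\ne0$. Since $\CR_X\bv\subseteq\bv\CR_X$, the range of $t$ is invariant, and hence dense. Let $F_m\subseteq X^+$ be the set of fixed points of $\sigma^m$. Since $F_m\subseteq\sigma^{-1}F_m$, the range of $E(F_m)$ is invariant. Thus $E(F_m)$ is $0$ or $1$.

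\smallskip
\noindent\textbf{Claim.} $E(F_m)=1$ for some $m\ge1$.
\smallskip

Suppose that all $E(F_m)$ vanish. For $j\ne k$ we have $\{\sigma^j=\sigma^k\}=\sigma^{-\min(j,k)}F_{|j-k|}$, so $t^jE(\{\sigma^j=\sigma^k\})=0$. Fix $k$. For a finite Borel partition $\mathcal P$ of $X^+$, consider the contractive map
\[
 \Lambda_{\mathcal P}(T)=\sum_{S\in\mathcal P}E(S)\,T\,E(\sigma^{-k}S).
\]
It sends $t^j\Theta(d)$ to $t^jE(S_{\mathcal P})\Theta(d)$, where $S_{\mathcal P}$ is the set of $x$ such that $\sigma^jx$ and $\sigma^kx$ lie in the same cell. The sets $S_{\mathcal P}$ contain $\{\sigma^j=\sigma^k\}$. As $\mathcal P$ is refined, they eventually avoid any given compact subset of its complement. By regularity, $E(S_{\mathcal P})\to E(\{\sigma^j=\sigma^k\})$ strongly. Hence $\Lambda_{\mathcal P}(\Theta(a))\to\Theta(\bv^ka_k)$ strongly for every polynomial $a$, and
\[
 \|\Theta(\bv^ka_k)\|\le\|\Theta(a)\|,\qquad a\in\CR_X,\ k\ge0.
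\]
Consequently, if $\Theta(a)\in\overline{\Theta(\bv^m\CR_X)}$ for all $m$, then $\Theta(\bv^ka_k)=0$ for all $k$, and so $\Theta(a)=0$.

On the other hand, $J=C\cap\overline{\Theta(\bv\CR_X)}$ is a closed ideal of $C$ containing $t\,\Theta(\CR_X)C\ne0$. It satisfies $J=\overline{J^m}\subseteq\overline{\Theta(\bv^m\CR_X)}$ for all $m$. This contradiction proves the claim.

\smallskip
For $f\in C(X^+)$, the function $f^\#=\sum_{k<m}f\circ\sigma^k$ is $\sigma$-invariant on $F_m$. So $\Theta(f^\#)$ commutes with $t$ and with $\Theta(\CD_X)$, and is scalar. The functions $f^\#$ separate the orbits in $F_m$, so $E$ is carried by one periodic orbit $O$. If $O$ is a point, then (i) holds.

Otherwise $O=\{x_0,\dots,x_{n-1}\}\subseteq X$ with $n\ge2$. Then $t^n$ commutes with $\Theta(\CR_X)$, so $t^n=\mu^n1$ for some $\mu\in\Cb$. We have $\mu\ne0$ because $t$ has dense range, and $|\mu|\le1$ because $t$ is power bounded. The operators $(t/\mu)^{i-j}E(\{x_j\})$ are matrix units that commute with $\Theta(\CB_X)$ and whose diagonal entries sum to $1$. They define $\Theta^\flat$, and $E(\{x_0\})$ is the required idempotent.
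\end{proof}

From now on, $Y,\beta,\tau,\bw,\CB_Y,\CR_Y$ is a second set of data, and $\gamma:\CR_X\to\CR_Y$ is an algebra isomorphism as in case (a) or case (b) of the introduction. Both cases are symmetric in $\gamma$ and $\gamma^{-1}$. For $y\in Y$ put
\[
 \theta_y(a)=\gamma(a)_0(y),\qquad \delta_y(a)=\gamma(a)_1(y),
\]
and put $\theta_\infty=0$. Each $\theta_y$, $y\in Y$, is a homomorphism onto $\CB_Y$, and
\begin{equation}\label{eq:der}
 \delta_y(aa')=\delta_y(a)\theta_y(a')+\theta_{\tau y}(a)\delta_y(a').
\end{equation}
Taking $a=\gamma^{-1}(\bw d)$ with $d(y)\ne0$, we see that
\begin{equation}\label{eq:nonzero}
 \delta_y\ \text{does not vanish on}\ \ker\theta_y\cap\ker\theta_{\tau y}.
\end{equation}

In case (b), let $\CI_X$ and $\CI_Y$ be ideals as in (E), each with a fixed C$^*$-structure. Every irreducible $*$-representation $\pi$ of $\CI_Y$ extends to a bounded unital representation of $\CM(\CB_Y)$, again denoted by $\pi$. These extensions separate points because $\CI_Y$ is essential, and they are algebraically irreducible on $\CB_Y$ by Kadison's transitivity theorem. So $\CB_Y$ is semisimple, and so are the algebras $M_n(\CB_X)$. By Johnson's theorem, $\theta_y$ is bounded, as is $q_z\gamma^{-1}$ for $z\ne0$. By the uniform boundedness principle, the maps $q_z\gamma^{-1}$, $z\in\Db$, are uniformly bounded. In case (a) these bounds are obvious.

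Since $\CB_Y$ has an approximate identity, $\ker\theta_y$ is an ideal of $\widetilde\CR_X$. Hence $\theta_y$ extends to a bounded unital homomorphism $\overline\theta_y:\widetilde\CR_X\to\CM(\CB_Y)$, given by $\overline\theta_y(r)\theta_y(a)=\theta_y(ra)$ and $\theta_y(a)\overline\theta_y(r)=\theta_y(ar)$.

The isomorphism $\gamma$ itself can be unbounded. For example, if $X$ is a point and $\alpha=0$, then the semicrossed product is $\Cb\oplus\ell^2$ as a vector space, and every linear bijection of $\ell^2$ extends to an automorphism. The next lemma takes the place of continuity.

\begin{lem}\label{lem:prop}
Let $L$ be a closed ideal of $\CR_X$ with a bounded right approximate identity, let $y\in Y$, and let $\pi$ be any homomorphism defined on $\CB_Y$. If $\pi\theta_y(L)=0$, then
\[
 \pi\theta_{\tau^ky}(L)=0\quad\text{and}\quad\pi(c_k(y))=0\qquad\text{for all }k\ge0,\ c\in\gamma(L).
\]
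\end{lem}

\begin{proof}
By Cohen's theorem, every element of $L$ is a product of two others. In particular, $\gamma(L)$ is an ideal of $\widetilde\CR_Y$. Let $c\in\gamma(L)$. Then $\gamma^{-1}(c\bw)$ lies in the closed ideal $L\cap\ker\theta_{\tau y}$, so it equals $aa'$ with $a\in L\cap\ker\theta_{\tau y}$ and $a'\in L$. By \eqref{eq:der},
\[
 c_0(\tau y)=(c\bw)_1(y)=\delta_y(a)\theta_y(a')\in\ker\pi .
\]
Thus $\pi\theta_{\tau y}(L)=0$, and induction gives the first assertion.

For the second, write $c$ as a product of $k+1$ elements of $\gamma(L)$ and expand $c_k(y)$ by \eqref{eq:prod}. Each term has a factor that is a constant coefficient of an element of $\gamma(L)$, evaluated at some $\tau^jy$. That factor lies in $\ker\pi$.
\end{proof}

\begin{prop}\label{prop:scalar}
For every $y\in Y$, we have $\overline\theta_y(C(X^+))=\Cb1$.
\end{prop}

\begin{proof}
\emph{Case} (a). Contractive homomorphisms preserve selfadjoint elements \cite[2.1.2]{BlMe}. If $a\in\CR_X$ is selfadjoint, then $z\mapsto\rho_z(a)$ is analytic with selfadjoint values, so $a=a_0$. Hence $\dg(\CR_X)=C_0(X,\dg(\CB_X))$, and similarly for $Y$. As $\gamma$ preserves diagonals, $\theta_y$ maps $\dg(\CR_X)$ onto $\dg(\CB_Y)$. For $f\in C(X^+)$, the element $\overline\theta_y(f)$ therefore acts on $\dg(\CB_Y)$ as a central multiplier, that is, as a scalar. It equals this scalar because $\dg(\CB_Y)$ contains an approximate identity for $\CB_Y$.

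\emph{Case} (b). Put $G=C_0(Y,\CI_Y)\subseteq\CR_Y$, and let $L$ be the closed ideal $(C_0(X)\rtimes_\alpha\Zb^+)\otimes\CI_X$ of $\CR_X$. It has a bounded right approximate identity. A pair $(y,\pi)$, with $\pi$ an irreducible $*$-representation of $\CI_Y$, will be called \emph{good} if $\pi\theta_y(L)\ne0$.

\smallskip
\noindent\textbf{Claim 1.} If $c\in G$ and $\pi(c(y))=0$ for all good pairs, then $c=0$.
\smallskip

For $c'\in\gamma(L)$ we have $(c'c)_k(y)=c'_k(y)c(y)$. This is annihilated by $\pi$ for good pairs by assumption, and for all other pairs by Lemma~\ref{lem:prop}. So $\gamma(L)c=0$, that is, $La=0$ for $a=\gamma^{-1}(c)$. By \eqref{eq:prod}, this gives $\CI_X\,f(\sigma^kx)a_k(x)=0$ for all $f\in C_0(X)$ and all $x,k$. Note that $\CI_Xb=0$ implies $\CI_X(b\CI_X)=0$, hence $b\CI_X=0$ and $b=0$. Therefore $fa=0$ for all $f\in C_0(X)$, and so $\CR_Xa=0$. It follows that $Gc=0$, whence $c=0$.

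\smallskip
\noindent\textbf{Claim 2.} If $(y,\pi)$ is good, then $\Theta=\pi\overline\theta_y$ is scalar on $C(X^+)$.
\smallskip

Lemma~\ref{lem:irr} applies with $C=\pi(\CI_Y)$. We must exclude its alternative (ii), so assume that $\Theta=\Theta^\flat q_\mu$ on $\CR_X$.

Suppose first that $|\mu|<1$. Let $Q$ be the closure of $\Theta(\CR_X)=\Theta^\flat(M_n(\CB_X))$, and consider
\[
 \psi_z=\Theta^\flat q_z\gamma^{-1}|_G:G\to Q,\qquad z\in\Db .
\]
We have $\psi_\mu(c)=\pi(c(y))$, so $\psi_\mu(G)=C$, which is a closed ideal of $Q$. Lemma~\ref{lem:family}, applied to the induced maps into $Q/C$, shows that $\psi_z(G)\subseteq C$ for all $z$. Applied to the maps $\psi_z:G\to C$, it shows that $\psi_0(G)=C$. But $q_0$ takes values in the diagonal matrices, so $C$ commutes with a non-trivial idempotent. This is impossible.

Suppose now that $|\mu|=1$. Put $P=\ker q_\mu$ and $K=\ker\pi\theta_y\cap\ker\pi\theta_{\tau y}$. By Lemmas~\ref{lem:rai} and \ref{lem:prop}, we have $P\subseteq K$ and $\pi\delta_y(P)=0$. By \eqref{eq:der}, $\pi\delta_y$ also vanishes on products of two elements of $K$. Choose $a\in L$ with $\Theta(a)\ne0$, and put $a'=\gamma^{-1}(\bw\gamma(a))$. Then
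\[
 a'\in L\cap K,\qquad \pi\delta_y(a')=\Theta(a)\ne0 .
\]
Since $q_\mu$ is surjective and $K$ is a closed ideal containing its kernel, $q_\mu(K)$ is a closed ideal. So $q_\mu(K)\cap M_n(\CI_X)$ is isomorphic to a C$^*$-algebra, and its element $q_\mu(a')$ is a product of two others. Hence $a'\in k_1k_2+P$ for some $k_1,k_2\in K$, and $\pi\delta_y(a')=0$. This contradiction proves Claim 2.

\smallskip
Let $f\in C(X^+)$ and $a\in\CR_X$, and put $d=\gamma(fa-af)_0\in\CD_Y$. By Claim 2, $\pi(d(y))=0$ for all good pairs. By Claim 1, $dG=0$, so $d=0$. Thus $\overline\theta_y(f)$ commutes with $\CB_Y$ for every $y$. It is therefore central in $\CM(\CB_Y)$, and so scalar.
\end{proof}

\begin{thm}\label{thm:main}
Let $\alpha$ and $\beta$ be arbitrary $*$-endomorphisms of $C_0(X)$ and $C_0(Y)$, let $\CB_X$ and $\CB_Y$ be coefficient algebras, and let
\[
 \gamma:(C_0(X)\rtimes_\alpha\Zb^+)\otimes\CB_X\longrightarrow(C_0(Y)\rtimes_\beta\Zb^+)\otimes\CB_Y
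\]
be an algebra isomorphism. Assume that either
\begin{itemize}
\item[(a)] $\gamma$ is isometric and $\CB_X$, $\CB_Y$ satisfy (D); or
\item[(b)] $\CB_X$, $\CB_Y$ satisfy (E).
\end{itemize}
Then there is a homeomorphism $h:Y\to X$ such that $f\mapsto f\circ h$ is a conjugacy from $(C_0(X),\alpha)$ to $(C_0(Y),\beta)$, and
\begin{equation}\label{eq:over}
 \gamma(fa)_0(y)=f(h(y))\,\gamma(a)_0(y),\qquad f\in C_0(X),\ a\in\CR_X,\ y\in Y.
\end{equation}
In case (b), $\CB_X$ and $\CB_Y$ are also isomorphic as Banach algebras.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:scalar}, there is $h(y)\in X^+$ with $\overline\theta_y(f)=f(h(y))1$ for all $f\in C(X^+)$. Since $\CR_XC_0(X)$ spans a dense subspace of $\CR_X$, we have $h(y)\ne\infty$. This gives \eqref{eq:over}, which shows that $h$ is continuous. Let $h':X\to Y$ be the corresponding map for $\gamma^{-1}$.

For $x\in X$, put $N_x=N_{\{x\}}$ if $\sigma x=x$, and $N_x=\{a:a_0(x)=0\}$ otherwise. Define $N_y\subseteq\CR_Y$ in the same way. In the steps below, $y\in Y$ and $x=h(y)$. The covariance relation shows that $\lambda_y:=\overline\theta_y(\bv)$ is zero unless $\sigma x=x$. Whether or not $x$ is fixed, it follows that $\theta_y(N_x)=0$.

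\smallskip
\noindent\textbf{Step 1: $h$ is a homeomorphism.}
Let $G$ be $C_0(Y,\dg(\CB_Y))$ in case (a) and $C_0(Y,\CI_Y)$ in case (b). Let $c\in G$ vanish at $h'(x)$. Then $\gamma^{-1}(c)_0(x)=0$. If $x$ is not fixed, this says that $\gamma^{-1}(c)\in N_x$. If $x$ is fixed, Lemma~\ref{lem:family} for the maps $q_z\gamma^{-1}|_G$, with $O=\{x\}$, gives $q_z\gamma^{-1}(c)=0$ for all $z\in\Db$. So again $\gamma^{-1}(c)\in N_x$. Hence $c(y)=\theta_y(\gamma^{-1}(c))=0$. As $c$ was arbitrary, $h'(x)=y$. By symmetry, $h'=h^{-1}$.

\smallskip
\noindent\textbf{Step 2: $\sigma x=x$ if and only if $\tau y=y$, and then $\gamma(N_x)=N_y$.}
Suppose that $\sigma x=x$. Lemmas~\ref{lem:rai} and \ref{lem:prop}, with $\pi=\id$, give $\theta_{\tau y}(N_x)=0$ and $\delta_y(N_x)=0$. If $\tau y\ne\infty$, the first equation forces $h(\tau y)=x$, so $\tau y=y$.

Suppose that $\tau y=\infty$, and let $a\in\ker\theta_y$. By Cohen's theorem, $a=ba'$ with $b\in\CB_X$ and $a'\in\ker\theta_y$. Choose $f\in C_0(X)$ with $f(x)=1$. Then $a-fa\in N_x$, so \eqref{eq:der} gives
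\[
 \delta_y(a)=\delta_y\big((fb)a'\big)=\delta_y(fb)\theta_y(a')=0 .
\]
This contradicts \eqref{eq:nonzero}. Thus $\tau y=y$, and Lemma~\ref{lem:prop} gives $\gamma(N_x)\subseteq N_y$. The rest follows by symmetry.

\smallskip
\noindent\textbf{Step 3: in case (b), $\lambda_y$ is a scalar of modulus less than $1$, and $\CB_X\simeq\CB_Y$.}
Let $\phi$ be the restriction of $\overline\theta_y$ to $\CB_X$. If $x$ is not fixed, then $\lambda_y=0$ and $\theta_y(a)=\phi(a_0(x))$. By symmetry, $\ker\theta_y=\gamma^{-1}(N_y)\subseteq N_x$. So $\phi$ is an isomorphism onto $\CB_Y$.

Let $x$ be fixed. Then $\lambda_y$ commutes with $\theta_y(\CR_X)=\CB_Y$, so it is a scalar $\lambda$. Power boundedness gives $|\lambda|\le1$, and $\theta_y=\phi\circ q_\lambda$. If $|\lambda|=1$, then Lemmas~\ref{lem:rai} and \ref{lem:prop} give $\gamma(\ker q_\lambda)\subseteq N_y=\gamma(N_x)$. This is false, because $(\bv-\lambda)d\notin N_x$ when $d\in\CD_X$ and $d(x)\ne0$. Hence $|\lambda|<1$.

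The surjection $q_\lambda\gamma^{-1}:\CR_Y\to\CB_X$ annihilates $N_y$, and $\bw$ is central modulo $N_y$. So $\bw$ induces a central multiplier of $\CB_X$, and there is a scalar $\kappa$ with $q_\lambda\gamma^{-1}(\bw c)=\kappa\,q_\lambda\gamma^{-1}(c)$ for all $c\in\CR_Y$. Applying $\phi$ gives $\kappa c_0(y)=0$ for all $c$, so $\kappa=0$. Thus $q_\lambda$ annihilates $\gamma^{-1}(N_y+\bw\CR_Y)=\ker\theta_y$, and $\phi$ is again an isomorphism.

\smallskip
\noindent\textbf{Step 4: if $y'=\tau y$ is neither $y$ nor $\infty$, then $\sigma x=h(y')$.}
Put $x'=h(y')\ne x$, and suppose that $\sigma x\ne x'$. Choose $g,g'\in C_0(X)$ with
\[
 g(x)=g'(x')=1,\qquad g'g=0,\qquad (g'\circ\sigma)g=0 .
\]
Then $g'\bv g=0$. Let $K=\ker\theta_y\cap\ker\theta_{y'}$. It contains $g'\CR_Xg$ and $(1-g)\CR_Xg$. For $a\in K$ and $r\in\widetilde\CR_X$, we have
\[
 \delta_y(ra)=\overline\theta_{y'}(r)\delta_y(a),\qquad\delta_y(ar)=\delta_y(a)\overline\theta_y(r).
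\]
Indeed, by \eqref{eq:der}, the first identity holds after multiplication on the left by any $\theta_{y'}(a')$, and the second after multiplication on the right by any $\theta_y(a')$.

Define $\delta(a)=\delta_y(g'ag)$ for $a\in\CR_X$. Then $\delta=\delta_y$ on $K$, and $\delta=0$ on $\CD_X$. Moreover,
\[
 \delta(\bv a)=\delta_y\big(g'\bv(1-g)ag\big)=\lambda_{y'}\,\delta_y\big((1-g)ag\big)=\lambda_{y'}\,\delta_y\big(g'(1-g)ag\big)=\lambda_{y'}\,\delta(a).
\]
Hence $\delta$ vanishes on polynomials. In case (a) it is bounded, so $\delta=0$.

In case (b), $\lambda=\lambda_{y'}$ is a scalar with $|\lambda|<1$, and $\delta$ vanishes on $\CD_X+(\bv-\lambda)\CR_X$. This subspace is all of $\CR_X$. To see this, define $S:\CR_X\to\CR_X$ by $a=a_0+\bv Sa$. Then $\|S^k\|\le k+1$ and
\[
 a=\sum_{k\ge0}\lambda^ka_k+(\bv-\lambda)\sum_{k\ge1}\lambda^{k-1}S^ka .
\]
So $\delta=0$ in both cases, contrary to \eqref{eq:nonzero}.

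\smallskip
By Steps 2 and 4 and symmetry, $\tau y=\infty$ if and only if $\sigma x=\infty$. Setting $h(\infty)=\infty$, we conclude that $\sigma\circ h=h\circ\tau$.
\end{proof}

\begin{cor}\label{cor:class}
Let $\alpha$ and $\beta$ be arbitrary $*$-endomorphisms of $C_0(X)$ and $C_0(Y)$, and let $\CC_X$ and $\CC_Y$ be centrally trivial C$^*$-algebras. The following are equivalent:
\begin{itemize}
\item[(i)] $(C_0(X)\rtimes_\alpha\Zb^+)\otimes\CC_X$ and $(C_0(Y)\rtimes_\beta\Zb^+)\otimes\CC_Y$ are isomorphic as algebras;
\item[(ii)] they are completely isometrically isomorphic;
\item[(iii)] $\alpha$ and $\beta$ are conjugate, and $\CC_X$ and $\CC_Y$ are $*$-isomorphic.
\end{itemize}
\end{cor}

\begin{proof}
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Since isomorphic C$^*$-algebras are $*$-isomorphic \cite{Gar}, Theorem~\ref{thm:main}(b) gives (i)$\Rightarrow$(iii).
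\end{proof}

\begin{rem}\label{rem:sharp}
The hypotheses on the coefficients are sharp in the following ways. We write $A(\Db)$ for the disc algebra.

(1) Theorem~\ref{thm:main} fails for every C$^*$-algebra $\CB$ that is not centrally trivial. Take $X=Y=\Tb$ and $\alpha=\beta=\id$, so that the algebra is $A(\Db)\otimes C(\Tb)\otimes\CB$. Let $\zeta$ be the coordinate function of $\Tb$, and let $u$ be a non-scalar central unitary in $\CM(\CB)$. The completely isometric automorphism $a\otimes\zeta^m\otimes b\mapsto a\otimes\zeta^m\otimes u^mb$ satisfies \eqref{eq:over} for no map $h$. Conjugacy itself can also fail, as $A(\Db)\otimes\Cb^2\simeq A(\Db)\oplus A(\Db)$ shows.

(2) Case (a) fails for completely bounded isomorphisms, even with irreducibly acting diagonals. Let $\CB\subseteq M_2$ be spanned by $1$ and a non-selfadjoint idempotent. Then $\dg(\CB)=\Cb1$ and $\CB$ has a character. However, $A(\Db)\otimes\CB$ is similar to $A(\Db)\oplus A(\Db)$, the semicrossed product of the identity map on two points.

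(3) Central triviality of the coefficient algebras alone does not suffice, even for completely isometric isomorphisms. Let $\alpha$ and $\beta$ be non-conjugate irrational rotations. Their semicrossed products are unital, and have trivial centre by \eqref{eq:prod}. Take each as the coefficient algebra for the other, and let $\gamma$ be the flip.
\end{rem}

\begin{question}
The coefficient algebras in (3) have a non-zero closed ideal $J$ with $\bigcap_m\overline{J^m}=0$, while algebras satisfying (E) have none. Does Theorem~\ref{thm:main}(b) hold for all centrally trivial coefficient algebras without such an ideal?
\end{question}

\section{Stable isomorphisms of multivariable tensor algebras}

An \emph{$n$-variable system} $(X,\sigma)$ consists of a locally compact Hausdorff space $X$ and proper continuous maps $\sigma_1,\dots,\sigma_n:X\to X$. Its tensor algebra $\CT(X,\sigma)$ is the closed span of the elements $\bs_{j_1}\cdots\bs_{j_k}f$, $k\ge0$, $f\in C_0(X)$. Here $\bs_1,\dots,\bs_n$ are universal isometries with orthogonal ranges satisfying $f\bs_j=\bs_j(f\circ\sigma_j)$; see \cite{DK11}. We write $\bt_i$ for the isometries of a second system $(Y,\tau)$.

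The two systems are \emph{piecewise conjugate} if they have the same number of maps and there is a homeomorphism $h:Y\to X$ with the following property. Every point of $Y$ has a neighbourhood on which $h\circ\tau_{g(j)}=\sigma_j\circ h$ for some permutation $g$ and all $j$. We use the following result of Davidson and Katsoulis \cite[Theorem 3.25]{DK11}: piecewise conjugate $n$-variable systems on paracompact spaces have completely isometrically isomorphic tensor algebras, provided that $n\le3$ or the covering dimension is at most $1$.

Elements of $\CT(X,\sigma)\otimes\CC$, for a C$^*$-algebra $\CC$, again have Fourier series. In this section $a_0$ denotes the constant coefficient of $a$ and $a_j$ the coefficient of $\bs_j$, so that
\[
 (aa')_j(x)=a_j(x)a'_0(x)+a_0(\sigma_jx)a'_j(x).
\]
The next proof uses the matrix of first coefficients, as in \cite{KK14,KR22}.

\begin{prop}\label{prop:pc}
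Let $\CC_X$ and $\CC_Y$ be centrally trivial C$^*$-algebras. If there is an isometric isomorphism $\gamma:\CT(X,\sigma)\otimes\CC_X\to\CT(Y,\tau)\otimes\CC_Y$, then $(X,\sigma)$ and $(Y,\tau)$ are piecewise conjugate.
\end{prop}

\begin{proof}
As in Proposition~\ref{prop:scalar}, $\gamma$ restricts to a $*$-isomorphism from $\CD=C_0(X,\CC_X)$ onto $C_0(Y,\CC_Y)$. Applying central triviality to $\gamma$ and $\gamma^{-1}$, we obtain a homeomorphism $h:Y\to X$ and $*$-isomorphisms $\phi_y:\CC_X\to\CC_Y$ such that $\gamma(d)(y)=\phi_y(d(h(y)))$. We identify $Y$ with $X$ through $h$.

The map $d\mapsto\gamma(\bs_jd)_i(y)$ is a bounded right module map over $d\mapsto\phi_y(d(y))$. Hence there is a left multiplier $u_{ij}(y)$ of $\CC_Y$ with
\[
 \gamma(\bs_jd)_i(y)=u_{ij}(y)\,\phi_y(d(y)),\qquad d\in\CD .
\]
The covariance relation gives $\phi_{\tau_iy}(d(\tau_iy))\,u_{ij}(y)=u_{ij}(y)\,\phi_y(d(\sigma_jy))$. In particular, $u_{ij}(y)=0$ unless $\tau_iy=\sigma_jy$.

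Fix $y,y'\in Y$, and put $I=\{i:\tau_iy=y'\}$ and $J=\{j:\sigma_jy=y'\}$. For $i\in I$ and $j\in J$, the element $u=u_{ij}(y)$ satisfies $\phi_{y'}(b)u=u\phi_y(b)$ for all $b\in\CC_X$, and so lies in $\CM(\CC_Y)$. If $u,u'$ are two such intertwiners, then $u^*u'$ and $u'u^*$ are central, hence scalar. Therefore $u_{ij}(y)=c_{ij}w$ for one unitary $w$ and a scalar $I\times J$ matrix $(c_{ij})$.

We claim that the rows of this matrix are linearly independent. Suppose that $\sum_{i\in I}\xi_ic_{ij}=0$ for all $j\in J$. The bounded map $\delta(a)=\sum_{i\in I}\xi_i\gamma(a)_i(y)$ satisfies
\[
 \delta(aa')=\delta(a)\gamma(a')_0(y)+\gamma(a)_0(y')\delta(a').
\]
It vanishes on $\CD$ and on every $\bs_j\CD$, and these sets generate the algebra. So $\delta=0$. Since $\gamma$ is surjective, $\xi=0$.

Thus $|I|\le|J|$. By symmetry $|I|=|J|$, and $(c_{ij})$ is invertible. Letting $y'$ vary, we find that the systems have the same number of maps, and that there is a permutation $g$ with $u_{g(j),j}(y)\ne0$ for all $j$. The functions $\gamma(\bs_jd)_i$ are continuous, so the same holds on a neighbourhood of $y$. On that neighbourhood $\tau_{g(j)}=\sigma_j$.
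\end{proof}

We now construct the counterexample. Fix $n\ge4$, and let $S_4$ act on $\{1,\dots,n\}$ by permuting the first four letters.

Let $\Gamma$ be the complete graph with vertex set $S_4$. For each three-element set $c\subseteq S_4$, let $\partial c\subseteq\Gamma$ be the triangle it spans, and choose $g_c\in c$. Attach a cylinder $\partial c\times[0,2]$ to $\Gamma$ along $\partial c\times\{0\}$, and attach a M\"obius band $E_c$ along $\partial E_c=\partial c\times\{2\}$. The cylinder and the band together form the \emph{face} of $c$, a M\"obius band with boundary $\partial c$. Let $Z$ be the resulting compact two-dimensional polyhedron. Assign to each $z\in Z$ a non-empty set $G(z)\subseteq S_4$ as follows.
\begin{itemize}
\item On the edge joining $g$ and $g'$, put $G=\{g,g'\}$ on the closed middle third. Put $G=\{g\}$ and $G=\{g'\}$ on the remaining parts containing $g$ and $g'$, respectively.
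\item On $\partial c\times[0,2]$, put $G(z,s)=G(z)$ for $s<1$, and $G(z,s)=c$ for $1\le s\le2$.
\item On $E_c\setminus\partial E_c$, put $G=\{g_c\}$.
\end{itemize}
For each $g$, the set $\{z:g\in G(z)\}$ is closed.

For a non-empty set $G\subseteq S_4$, let $\sim_G$ be the equivalence relation on $\{1,\dots,n\}$ generated by $g^{-1}(i)\sim_Gg'^{-1}(i)$ for $g,g'\in G$. Let $\Omega$ be the quotient of $Z\times\{1,\dots,n\}$ that identifies $(z,j)$ with $(z,k)$ when $j\sim_{G(z)}k$. This relation is closed, so $\Omega$ is compact and metrizable. It is a union of $n$ closed copies of $Z$, and so has dimension two. Let $p:\Omega\to Z$ be the projection. Define continuous maps $Z\to\Omega$ by
\[
 \sigma_j(z)=[z,j],\qquad\tau_i(z)=[z,g^{-1}(i)]\quad\text{for any }g\in G(z).
\]
Let $V=p^{-1}(S_4)$ be the finite set of points over the vertices. Choose a finite set $W$ and a surjection $m:W\to V$ whose fibres have pairwise different sizes. Let $\Omega'$ be a copy of $\Omega$, and put
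\[
 X=Z\sqcup\Omega\sqcup\Omega'\sqcup W .
\]
Extend all the maps $\sigma_j$ and $\tau_i$ to $X$ by letting them equal $m$ on $W$ and interchange $\Omega$ and $\Omega'$. None of them has a fixed point.

\begin{lem}\label{lem:M2}
The algebras $\CT(X,\sigma)\otimes M_2$ and $\CT(X,\tau)\otimes M_2$ are completely isometrically isomorphic.
\end{lem}

\begin{proof}
Let $P_g$ be the permutation matrix with $P_ge_j=e_{g(j)}$. For $g\in G\subseteq S_4$, let $\CU_G$ be the set of products $P_gU'$, where $U'\in U(n)$ is block diagonal for $\sim_G$. This set is path connected, does not depend on $g\in G$, and increases with $G$. If $U\in\CU_{G(z)}$, then $U_{ij}=0$ unless $\tau_iz=\sigma_jz$.

Put $Z_0=Z\setminus\bigcup_c(E_c\setminus\partial E_c)$. We define a continuous map $U:Z_0\to U(n)$ with $U(z)\in\CU_{G(z)}$. Put $U=P_g$ on the part of $\Gamma$ where $G=\{g\}$, and use a path in $\CU_{\{g,g'\}}$ on each middle third. On $\partial c\times[0,1]$ put $U(z,s)=U(z)$. Every loop in a product of unitary groups is homotopic to a loop of diagonal matrices. So we can extend $U$ over $\partial c\times[1,2]$, with values in $\CU_c$, in such a way that
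\[
 U=P_{g_c}\diag(\lambda_{c,1},\dots,\lambda_{c,n})\quad\text{on }\partial E_c
\]
for some loops $\lambda_{c,j}:\partial E_c\to\Tb$.

The loop $\lambda_{c,j}1_2$ represents an even class in $\pi_1(U(2))=\Zb$, and $\partial E_c$ winds twice around the core of $E_c$. Hence this loop extends to a continuous map $\omega_{c,j}:E_c\to U(2)$.

Define $u_{ij}\in C(X,M_2)$ by
\[
 u_{ij}=U_{ij}1_2\ \text{ on }Z_0,\qquad u_{ij}=\delta_{i,g_c(j)}\,\omega_{c,j}\ \text{ on }E_c,\qquad u_{ij}=\delta_{ij}1_2\ \text{ off }Z .
\]
The matrix $(u_{ij})$ is unitary. Define automorphisms $\phi_x$ of $M_2$, for $x\in X$, as follows. For $z\in E_c$, put $\phi_x=\Ad\omega_{c,j}(z)$ at $x=[z,j]\in\Omega$ and at its copy in $\Omega'$. At all other points put $\phi_x=\id$. This family is well defined and continuous, because the $n$ sheets are disjoint over $E_c\setminus\partial E_c$ and $\omega_{c,j}$ is scalar on $\partial E_c$. It defines an automorphism $\phi$ of $C(X,M_2)$.

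By construction, $u_{ij}(x)=0$ unless $\tau_ix=\sigma_jx$, and $\phi_{\sigma_jx}(b)\,u_{ij}(x)=u_{ij}(x)\,\phi_x(b)$ for all $b\in M_2$. Therefore
\begin{equation}\label{eq:inter}
 (\phi(F)\circ\tau_i)\,u_{ij}=u_{ij}\,\phi(F\circ\sigma_j),\qquad F\in C(X,M_2).
\end{equation}
It follows that the elements $S_j=\sum_i\bt_iu_{ij}$ are isometries with orthogonal ranges and that $\phi(F)S_j=S_j\phi(F\circ\sigma_j)$. In particular they commute with the matrix units $\phi(1\otimes e_{kl})$, so $(\phi,(S_j))$ is the twofold ampliation of a covariant representation of $(X,\sigma)$. Hence $F\mapsto\phi(F)$, $\bs_j\mapsto S_j$ defines a completely contractive homomorphism. By the adjoint of \eqref{eq:inter}, so does $F\mapsto\phi^{-1}(F)$, $\bt_i\mapsto\sum_j\bs_j\phi^{-1}(u_{ij}^*)$. The two homomorphisms are mutually inverse.
\end{proof}

For non-empty sets $S,S'\subseteq\{1,2,3,4\}$ of equal size, put $\Sigma(S,S')=\{g\in S_4:gS=S'\}$. For such a set $\Sigma$, let $\Gamma_\Sigma\subseteq\Gamma$ be the complete graph on $\Sigma$. Let $Z_\Sigma$ be the union of $\Gamma_\Sigma$ and the faces of all $c\subseteq\Sigma$. Call a continuous map $U:Z\to GL_n(\Cb)$ \emph{admissible} if, for all $S$ and $S'$, the matrix $U(z)$ is block diagonal for these sets when $z\in Z_{\Sigma(S,S')}$. That is, $U_{ij}(z)=0$ whenever exactly one of the relations $i\in S'$, $j\in S$ holds.

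The first half of the next proof is the reduction to a matrix of intertwiners for systems without fixed points; compare \cite[Theorem 5.6]{Bil}.

\begin{lem}\label{lem:reduce}
If $\CT(X,\sigma)$ and $\CT(X,\tau)$ are isomorphic as algebras, then an admissible map exists.
\end{lem}

\begin{proof}
Since the maps have no fixed points, the covariance relation shows that every character of $\CT(X,\sigma)$ vanishes on the $\bs_j$. So the intersection of the kernels of the characters is
\[
 J=\{a:a_0=0\}=\sum_j\bs_j\CT(X,\sigma),
\]
the last space being closed because the $\bs_j$ are isometries with orthogonal ranges. Then $J^2=\sum_j\bs_jJ$, so $J/J^2$ is a free right $C(X)$-module with basis $(\bs_j)$. The same holds for $\tau$.

An isomorphism therefore induces an automorphism $f\mapsto f\circ h$ of $C(X)$, and sends $\bs_j$ to $\sum_i\bt_iU_{ij}$ modulo $J^2$ for some continuous $U:X\to GL_n(\Cb)$. The covariance relation gives
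\begin{equation}\label{eq:supp}
 U_{ij}(x)\ne0\ \Longrightarrow\ h(\tau_ix)=\sigma_j(hx).
\end{equation}
As $U(x)$ is invertible, $h$ maps $\{\tau_ix\}_i$ onto $\{\sigma_j(hx)\}_j$.

Consequently $h$ preserves $Z\sqcup W$, the set of points outside the ranges of the maps. It preserves $W$, which consists of the isolated points of this set, and so it preserves $Z$ and $\Omega$. Moreover, $hm=mh$ on $W$ and $ph=hp$ on $\Omega$. By the choice of $m$, the map $h$ fixes each point of $V$, and hence each vertex of $\Gamma$. Every edge lies on $22$ faces, so $\Gamma$ is the set of points of $Z$ with no neighbourhood homeomorphic to the plane. Thus $h$ preserves $\Gamma$. As it fixes the vertices, it preserves each edge and each face.

Let $\Sigma=\Sigma(S,S')$. On $Z_\Sigma$ we have $G(z)\subseteq\Sigma$, so $S$ is a union of classes of $\sim_{G(z)}$. Hence $\Omega_S=\bigcup_{j\in S}\sigma_j(Z_\Sigma)$ is open and closed in $p^{-1}(Z_\Sigma)$. The homeomorphism $h$ preserves $p^{-1}(Z_\Sigma)$, and every component of this set meets $V$. So $h(\Omega_S)=\Omega_S$. For $z\in Z_\Sigma$, we have $\tau_iz\in\Omega_S$ exactly when $i\in S'$, and $\sigma_j(hz)\in\Omega_S$ exactly when $j\in S$. By \eqref{eq:supp}, the restriction of $U$ to $Z$ is admissible.
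\end{proof}

\begin{lem}\label{lem:obstr}
There is no admissible map.
\end{lem}

\begin{proof}
Suppose that $U$ is admissible, and let $\Sigma=\Sigma(S,S')$. The minor of $U$ with rows $S'$ and columns $S$ does not vanish on $Z_\Sigma$. For $c\subseteq\Sigma$, the loop $\partial c$ is homotopic in its face to twice the core. So the minor has even winding number along $\partial c$. These triangles generate $H_1(\Gamma_\Sigma)$, and hence the minor has a continuous square root $r_{S,S'}$ on $\Gamma_\Sigma$.

For $g\in S_4$, write $r_S(g)=r_{S,gS}(g)$. We abbreviate $r_{\{l\}}$ to $r_l$ and $r_{\{1,2,3,4\}}$ to $r$. At the vertex $g$, the upper left $4\times4$ block of $U$ is supported on the entries $(g(l),l)$. Therefore
\begin{equation}\label{eq:nu}
 \nu(g):=\frac{r(g)}{r_1(g)r_2(g)r_3(g)r_4(g)}\quad\text{satisfies}\quad\nu(g)^2=\sgn(g).
\end{equation}

Now let $S=\{i,j\}$, with complement $T=\{k,l\}$ in $\{1,2,3,4\}$. Then $\Sigma=\Sigma(S,S')$ has four elements, which differ by composition on the right with $(i\,j)$ and $(k\,l)$. On $\Gamma_\Sigma$, the $4\times4$ minor equals the product of the two $2\times2$ minors, up to a constant sign. So $r/(r_Sr_T)$ takes a constant value $\kappa$ on $\Sigma$, and there
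\[
 \nu=\kappa\,ab,\qquad a=\frac{r_S}{r_ir_j},\qquad b=\frac{r_T}{r_kr_l}.
\]
The edge from $g\in\Sigma$ to $g\circ(k\,l)$ lies in the graphs of $\Sigma$, $\Sigma(\{i\},\{g(i)\})$ and $\Sigma(\{j\},\{g(j)\})$. Along it, the function $r_{S,S'}/(r_{\{i\},\{g(i)\}}\,r_{\{j\},\{g(j)\}})$ is continuous and its square is a constant sign. Hence $a(g)=a(g\circ(k\,l))$. Similarly, $b(g)=b(g\circ(i\,j))$. It follows that
\begin{equation}\label{eq:square}
 \prod_{g\in\Sigma(S,S')}\nu(g)^{\sgn(g)}=1\qquad\text{whenever }|S|=2 .
\end{equation}

Multiply \eqref{eq:square} over the nine pairs $(S,S')$ of two-element sets with $1\in S$ and $1\notin S'$. A permutation fixing $1$ lies in none of the corresponding sets $\Sigma(S,S')$. Any other permutation $g$ lies in exactly two of them, one for each $j\in\{2,3,4\}$ with $g(j)\ne1$. Of the twelve odd permutations, nine move $1$. So \eqref{eq:nu} gives
\[
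 1=\prod_{g(1)\ne1}\nu(g)^{2\sgn(g)}=\prod_{g(1)\ne1}\sgn(g)=(-1)^9,
\]
which is absurd.
\end{proof}

\begin{thm}\label{thm:counter}
For every $n\ge4$ there are $n$-variable systems $(X,\sigma)$ and $(X,\tau)$ on a two-dimensional compact metrizable space such that
\begin{itemize}
\item[(i)] $\CT(X,\sigma)\otimes M_2$ and $\CT(X,\tau)\otimes M_2$ are completely isometrically isomorphic, and hence so are $\CT(X,\sigma)\otimes\CK$ and $\CT(X,\tau)\otimes\CK$;
\item[(ii)] $\CT(X,\sigma)$ and $\CT(X,\tau)$ are not isomorphic as algebras.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:M2} and the isomorphism $M_2\otimes\CK\simeq\CK$. Part (ii) follows from Lemmas~\ref{lem:reduce} and \ref{lem:obstr}.
\end{proof}

\begin{cor}\label{cor:range}
Let $n\ge1$ and $0\le d\le\infty$. For $n$-variable systems on paracompact, locally compact Hausdorff spaces of covering dimension at most $d$, the following are equivalent:
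\begin{itemize}
\item[(i)] stably isomorphic tensor algebras are always isomorphic as algebras;
\item[(ii)] tensor algebras that become isometrically isomorphic after tensoring with centrally trivial C$^*$-algebras are always completely isometrically isomorphic;
\item[(iii)] $n\le3$ or $d\le1$.
\end{itemize}
\end{cor}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorem~\ref{thm:counter}. Finally, (iii) implies (ii) by Proposition~\ref{prop:pc} and the theorem of Davidson and Katsoulis quoted at the start of this section.
\end{proof}

\end{document}
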